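\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\Var}{Var}
\newcommand{\EE}{\overline{\mathrm{ES}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE Expected Shortfall Regression without a Quantile Model}\\[1em]
\textit{Claude. Autonomous unpublished manuscript}
\end{center}

\noindent\textbf{Abstract}\\[.5\baselineskip]
We determine what can be learned about a regression for the Expected Shortfall (ES) when the conditional quantile is not parametrized. Without smoothness, the ES models that no valid test can detect as false fill an interval between the true ES and an explicit envelope, so uniformly consistent estimation is impossible. If the quantile is an $s$-H\"older function of $d$ covariates and the conditional density is $\beta$-H\"older at the quantile, $0\le\beta\le1$, with matching regularity in the covariates, the minimax error for the ES coefficients is $n^{-r+o(1)}$, where
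\[
r=\min\Big\{\frac12,\ \frac{(2+\beta)s}{2s+d},\ \frac{2(s+1)}{d+4}\Big\}.
\]
Root-$n$ estimation is possible if and only if $s\ge d/(2+2\beta)$. For Lipschitz densities the threshold is $d/4$, half of what the usual first-stage rate condition demands. For densities that are only bounded, the usual threshold $d/2$ cannot be improved. Above the threshold, a bias-corrected estimator has the same normal limit as an oracle that knows the quantile.\\[.5\baselineskip]
\textit{Keywords:} Expected Shortfall, Elicitability, Backtesting, Minimax Rate, Semiparametric Regression

\section{Introduction}

The Expected Shortfall (ES) at level $\alpha$ averages the worst $\alpha$-fraction of the outcomes of a random variable. It has replaced the Value-at-Risk (VaR), the $\alpha$-quantile, in the Basel rules for market risk. No loss function is minimized in expectation by the ES alone (Weber, 2006; Gneiting, 2011), but such losses exist for the pair of quantile and ES (Fissler and Ziegel, 2016). Dimitriadis and Bayer (2019) build a regression on this fact by specifying linear models for both functionals. Joint specifications also underlie the dynamic models of Patton et al.\ (2019) and the two-step estimators of Barendse (2020) and He et al.\ (2023). A researcher who cares only about the ES thus has to get a second model right.

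The lack of a loss function excludes one type of estimator. It does not say whether the second model is needed. Chetverikov et al.\ (2022) and Li et al.\ (2026) replace it by a nonparametric first stage that converges faster than $n^{-1/4}$. For a function of $d$ covariates with smoothness $s$, this rate requires $s>d/2$. We know of no result that says whether this condition is necessary, or what is attainable when it fails. The same issue arises in backtesting. The model-free ES backtests of Wang et al.\ (2022) need VaR forecasts, whereas Bayer and Dimitriadis (2022) and Wang and Yu (2026) avoid them by imposing structure on the data.

In this paper, we establish the statistical limits of stand-alone ES regression. We first assume no smoothness. A model for the conditional ES can then be refuted if and only if, with positive probability, it leaves the interval between the true ES and an explicit functional that we call the ES envelope. For a uniform response and $\alpha=2.5\%$, this interval covers 95\% of the distance from the ES to the VaR. Some restriction beyond the ES equation is therefore indispensable, whichever estimator is used.

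We then find how much smoothness is needed. We obtain the minimax exponent for every dimension $d$, every smoothness $s$ of the quantile and every H\"older exponent $\beta\in[0,1]$ of the conditional density. The density of the covariates only has to be bounded. The root-$n$ threshold is $s=d/(2+2\beta)$, and it stays the same if the covariates are known to be uniform. Above it, we recover the limit law that Dimitriadis and Bayer (2019) derive for the ES coefficients under a linear quantile model.

Our arguments draw on several earlier ideas. We start from the orthogonal pseudo-outcome of Barendse (2020). Removing a quadratic bias by products of residuals goes back to work on higher-order influence functions (Robins et al., 2008; Liu et al., 2017), where the threshold $d/4$ appears for smooth functionals. The close-pair contrasts that we use come from variance estimation, in the form given by Aronow and Lopatto (2026); see also Shen et al.\ (2020) and Dobriban et al.\ (2026). The third term of our exponent is the one that Aronow and Lopatto find for that problem, and we import their lower bound through a reduction. The second term has no counterpart there. We prove its necessity by moment matching in the manner of Lepski et al.\ (1999), combined with perturbations of the density that tell the two priors apart in the ES but not in the data. The random-cell argument for the case without smoothness follows Robins and Ritov (1997) and Barber (2020).

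Section~\ref{sec:method} sets out the model and states the results. Section~\ref{sec:est} constructs the estimator, and Section~\ref{sec:concl} concludes. Appendices~\ref{app:proofs} and~\ref{app:tech} contain the proofs.

\section{Methodology}\label{sec:method}

\subsection{The Regression Framework}

Fix $\alpha\in(0,1)$. We observe $n$ independent copies of $(X,Y)$, where $Y$ is real and $X\in[0,1]^d$ has a Lebesgue density $p$. Let $Z=z(X)=(1,X')'$. We write $F(\cdot|x)$ for the conditional distribution of $Y$ and $q(x)$ for its $\alpha$-quantile. The ES of a distribution $F$ is $\ES_\alpha(F)=\alpha^{-1}\int_0^\alpha F^{-1}(u)\,du$. By Rockafellar and Uryasev (2002),
\begin{equation}\label{eq:RU}
\ES_\alpha(F)=\max_t\int S(y,t)\,dF(y),\qquad S(y,t)=t-\frac{(t-y)_+}{\alpha},
\end{equation}
and the maximum is attained at the $\alpha$-quantile.

\begin{assumption}[The ES regression model]\label{ass:model}
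There is $\theta_0\in\mathbb{R}^{d+1}$ such that $\ES_\alpha(Y|X)=Z'\theta_0$.
\end{assumption}

\subsection{Inference without Smoothness}

In this subsection, $Y$ takes values in a known compact interval $\mathcal Y$. The limitations that we find are thus unrelated to heavy tails. Let $\Phi$ be the set of concave, nondecreasing, Lipschitz functions $\varphi:[0,\infty)\to[0,1]$ with $\varphi(0)=0$. Define $g_\varphi(0)=0$ and, for $a,b>0$,
\begin{equation}\label{eq:g}
g_\varphi(-a)=\varphi(a),\qquad g_\varphi(b)=-\alpha b\,\sup_{a>0}\frac{\varphi(a)}{a+(1-\alpha)b}.
\end{equation}
The \emph{ES envelope} of a distribution $F$ on $\mathcal Y$ is
\[
\EE_\alpha(F)=\sup\Big\{e:\ \int g_\varphi(y-e)\,dF(y)\le0\ \text{ for all }\varphi\in\Phi\Big\}.
\]
For a Borel function $e:[0,1]^d\to\mathcal Y$, let $\mathcal H_e$ be the hypothesis that $\ES_\alpha(Y|X)=e(X)$ almost surely. The function $e$ can be a candidate regression $z(x)'\theta$ or any other ES forecast.

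\begin{theorem}\label{thm:env}
Let $\gamma\in(0,1)$, and consider the condition
\begin{equation}\label{eq:blind}
\ES_\alpha(Y|X)\le e(X)\le\EE_\alpha(Y|X)\qquad P\text{-almost surely}.
\end{equation}
\begin{enumerate}
\item[(i)] If $P$ satisfies \eqref{eq:blind}, then for every $n$, every test of $\mathcal H_e$ of size at most $\gamma$ has power at most $\gamma$ at $P$. This holds even if the distribution of $X$ is known.
\item[(ii)] There is a sequence of tests of $\mathcal H_e$, of size at most $\gamma$ for every $n$, whose power tends to one at every $P$ that violates \eqref{eq:blind}.
\end{enumerate}
\end{theorem}

\begin{remark}[Width of the undetectable range]\label{rem:unif}
If $Y$ is uniform on $[0,1]$ and independent of $X$, then
\[
\ES_\alpha=\frac{\alpha}{2},\qquad \EE_\alpha=\frac{\alpha}{1+\alpha},\qquad q=\alpha,
\]
as we verify in Appendix~\ref{app:proofs}. A forecast can thus move the fraction $(1-\alpha)/(1+\alpha)$ of the way from the ES to the VaR without being detected. In particular, no estimator of $\theta_0$ is uniformly consistent under Assumption~\ref{ass:model} alone, since it would yield a test that contradicts part (i). In contrast, a misspecified conditional mean or unique conditional quantile of a bounded response can always be detected.
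\end{remark}

\subsection{Asymptotic Properties}

For $t>0$, let $C^t(L)$ be the set of functions on $[0,1]^d$ whose derivatives up to order $\lceil t\rceil-1$ are bounded by $L$, and whose derivatives of that order are H\"older with exponent $t-\lceil t\rceil+1$ and constant $L$. Let $C^0(L)$ be the set of measurable functions bounded by $L$. Fix $s>0$, $\beta\in[0,1]$ and $L\ge1$.

\begin{assumption}[Regularity Conditions]\label{ass:reg}\
\begin{enumerate}
\item[($\mathcal A$-1)] $p\le L$, $\|\theta_0\|\le L$ and $\E[Y^2|X]\le L$.
\item[($\mathcal A$-2)] $q\in C^s(L)$.
\item[($\mathcal A$-3)] $F(\cdot|x)$ has a density $f(y|x)\le L$, and $f(y|x)\ge1/L$ for $|y-q(x)|\le1/L$.
\item[($\mathcal A$-4)] The function $f_0(x)=f(q(x)|x)$ lies in $C^{s\beta}(L)$, and $|f(y|x)-f_0(x)|\le L|y-q(x)|^\beta$ for all $x,y$.
\end{enumerate}
\end{assumption}

Condition ($\mathcal A$-4) is void for $\beta=0$. The case $\beta=1$ corresponds to the Lipschitz density that is customary in quantile regression. A location-scale model with $s$-smooth location and scale, a scale bounded away from zero and a bounded $\beta$-H\"older error density satisfies ($\mathcal A$-4) for suitable $L$. Away from the quantile, we require no smoothness in $x$.

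Let $\mathcal P$ be the class of laws that satisfy Assumptions~\ref{ass:model} and~\ref{ass:reg}, and let $\mathcal P_{\rm unif}$ be the subclass with $p\equiv1$. Define
\[
R_n(\mathcal P)=\inf_{\tilde\theta}\sup_{P\in\mathcal P}\big(\E\|\tilde\theta-\theta_0\|^2\big)^{1/2},\qquad
r=\min\Big\{\frac12,\ \frac{(2+\beta)s}{2s+d},\ \frac{2(s+1)}{d+4}\Big\},
\]
where the infimum runs over all, possibly randomized, estimators. Section~\ref{sec:est} defines an estimator $\hat\theta$ in two versions, (R) for the optimal rate and (I) for inference. Neither uses $\beta$.

\begin{theorem}\label{thm:upper}
Version (R) satisfies $\sup_{P\in\mathcal P}\E\|\hat\theta-\theta_0\|^2\le Cn^{-2r}$ for all large $n$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $L\ge L_0(\alpha,s,d)$. The following bounds hold for all large $n$.
\begin{enumerate}
\item[(i)] $R_n(\mathcal P_{\rm unif})\ge cn^{-1/2}$.
\item[(ii)] $R_n(\mathcal P)\ge c_\nu n^{-r-\nu}$ for every $\nu>0$.
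\item[(iii)] If $s<d/(2+2\beta)$, there is $\zeta>0$ such that $R_n(\mathcal P_{\rm unif})\ge cn^{-1/2+\zeta}$.
\end{enumerate}
\end{theorem}

Since $r=1/2$ exactly when $s\ge d/(2+2\beta)$, we obtain the threshold, including the boundary case.

\begin{corollary}\label{cor}
Let $L\ge L_0(\alpha,s,d)$. Then $R_n(\mathcal P)=n^{-r+o(1)}$. Moreover, $R_n(\mathcal P)=O(n^{-1/2})$ if and only if $s\ge d/(2+2\beta)$, and the same is true for $\mathcal P_{\rm unif}$.
\end{corollary}

For inference, let $w$ be a measurable weight function with values in a compact subinterval of $(0,\infty)$. Put $\sigma^2(x)=\alpha^{-2}\Var\big((q(X)-Y)_+\,\big|\,X=x\big)$ and
\[
\Lambda=\E[w(X)ZZ'],\qquad \Omega=\E[w(X)^2\sigma^2(X)ZZ'].
\]

\begin{theorem}\label{thm:clt}
Let $P\in\mathcal P$ with $p\ge1/L$, $\beta>0$ and $s>d/(2+2\beta)$. Then version (I) satisfies
\[
\sqrt n(\hat\theta-\theta_0)=\Lambda^{-1}\frac1{\sqrt n}\sum_{i=1}^n w(X_i)Z_i\big(S(Y_i,q(X_i))-Z_i'\theta_0\big)+o_P(1)
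\ \xrightarrow{d}\ \mathcal N(0,\Lambda^{-1}\Omega\Lambda^{-1}).
\]
The averages of $w(X_i)Z_iZ_i'$ and $w(X_i)^2Z_iZ_i'\big(S(Y_i,\hat q(X_i))-Z_i'\hat\theta\big)^2$ over the main sample of Section~\ref{sec:est} are consistent for $\Lambda$ and $\Omega$.
\end{theorem}

\begin{remark}[The oracle and the joint regression]
The leading term is that of weighted least squares applied to the infeasible response $S(Y,q(X))$. With $w(x)=G_2^{(1)}(z(x)'\theta_0)$ in the notation of Dimitriadis and Bayer (2019), the covariance equals the ES block of theirs. The smallest covariance in this family is $\E[ZZ'/\sigma^2(X)]^{-1}$, attained at $w=1/\sigma^2$.
\end{remark}

\begin{remark}[The three terms of the exponent]
Let $\eps=n^{-s/(2s+d)}$ be the first-stage error. A two-step estimator has a bias of order $\eps^2$. The second term of $r$ says that this can be reduced to $\eps^{2+\beta}$ and no further. The third term is the cost of estimating the quadratic part of the bias. Since
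\begin{equation}\label{eq:third}
2(s+1)(2s+d)-3s(d+4)=(4s-d)(s-2),
\end{equation}
it is strictly below the other two only if $d>4s$ and $s>2$.
\end{remark}

\section{Estimation of the Model}\label{sec:est}

Let $\hat q$ be a fixed approximation of $q$, and put $\delta=q-\hat q$, $S_i=S(Y_i,\hat q(X_i))$ and $I_i=\alpha-\one\{Y_i\le\hat q(X_i)\}$. The derivative of $t\mapsto\E[S(Y,t)|X=x]$ is $1-F(t|x)/\alpha$. With $\delta_i=\delta(X_i)$, conditions ($\mathcal A$-3) and ($\mathcal A$-4) give
\begin{equation}\label{eq:exp}
\begin{aligned}
\E[S_i-Z_i'\theta_0|X_i]&=-\frac{f_0(X_i)}{2\alpha}\delta_i^2+O(|\delta_i|^{2+\beta}),\\
\E[I_i|X_i]&=f_0(X_i)\delta_i+O(|\delta_i|^{1+\beta}).
\end{aligned}
\end{equation}
The bias involves the squares $\delta_i^2$, whereas the products $I_iI_j$ estimate the cross terms $\delta_i\delta_j$ for $i\ne j$. If a matrix $M$ annihilates local polynomials, then $\sum_{i,j}M_{ij}\delta_i\delta_j$ is very small. We can therefore trade the squares for cross terms.

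\subsection{The First Stage}

Set $n_0=n/4$ in version (R) and $n_0=n/\log n$ in version (I), and put $n_1=n-3n_0$. Draw three independent Poisson numbers with means $n_1$, $n_0$ and $n_0$. Use consecutive blocks of these lengths as the \emph{main sample} and two \emph{auxiliary samples}. If the lengths add up to more than $n$, set $\hat\theta=0$. Poisson sizes make the data in disjoint regions independent.

From now on, $\eps=n_0^{-s/(2s+d)}$ and $\ell=\lceil s\rceil-1$. Polynomials have total degree at most $\ell$ unless stated otherwise. Let $\mathbf m(x)\in\mathbb{R}^D$ be the vector of their monomials, in coordinates that map the cube under consideration onto $[0,1]^d$.

Partition $[0,1]^d$ into \emph{coarse cubes} $K$ of dyadic side length $H\asymp\eps^{1/s}$, so that $n_0|K|\asymp\eps^{-2}$. Let $\tau=1/(16L)$. We \emph{keep} $K$ if it contains at least $2\tau n_0|K|$ points of the first auxiliary sample. On each coarse cube, we compute two functions.
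\begin{enumerate}
\item Fit a polynomial $\alpha$-quantile regression to the first auxiliary sample (cf.\ Chaudhuri, 1991). Let $\hat q$ be this fit if its supremum norm on $K$ is at most $3L$, and zero otherwise.
\item Fit a polynomial by least squares to the responses $\one\{|Y_i-\hat q(X_i)|\le\eps\}/(2\eps)$ of the second auxiliary sample. Let $\hat f$ be this fit, truncated to $[1/(2L),2L]$.
\end{enumerate}
Ties are resolved by taking the coefficient vector of smallest norm.

\subsection{The Corrected Estimating Equation}

Split the coarse cubes into \emph{fine cubes} $B$ of dyadic side length $h$, with centers $x_B$. Each fine cube receives a matrix $M^B$, indexed by its main-sample observations and depending only on their covariates.

\medskip\noindent\textit{Version (I).} Take $h\asymp(\log n/n)^{1/d}$ and $\eta=1$. Let $M^B$ be the residual projection of a polynomial least squares regression in $B$. Let $n_B$ be the number of main-sample points in $B$.

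\medskip\noindent\textit{Version (R).} Take $h\asymp n^{-1/d}$, $s_1=\min(s,1)$ and
\[
\eta=\min\big\{1,\ n^{(4s-d)/(d(4s_1+d))}\big\}.
\]
Call $B$ \emph{usable} if it contains exactly $D+2$ main-sample points and these, listed in sample order as $x_1,\dots,x_{D+2}$, satisfy
\[
\|x_{D+1}-x_{D+2}\|_\infty\le\eta h\qquad\text{and}\qquad|\det(\mathbf m(x_1),\dots,\mathbf m(x_D))|\ge c_1.
\]
Here $c_1>0$ is a constant such that $D$ independent points with density at most $4L$ on the unit cube satisfy the second inequality with probability at least $1/2$. It exists by Lemma~\ref{lem:poly}. Let $l_1,\dots,l_D$ be the Lagrange polynomials of $x_1,\dots,x_D$. Define $v\in\mathbb{R}^{D+2}$ by
\[
v_j=l_j(x_{D+2})-l_j(x_{D+1})\quad(j\le D),\qquad v_{D+1}=1,\qquad v_{D+2}=-1.
\]
For a usable cube, put $M^B=vv'/\|v\|^2$ and $n_B=D+2$. Otherwise, put $M^B=0$ and $n_B=0$.

\medskip
Let $w_B$ be the average of $w$ over $B$; in version (R) one may take $w\equiv1$. In both versions, we sum over the fine cubes inside kept coarse cubes and define
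\begin{equation}\label{eq:psi}
\Psi(\theta)=\sum_B w_B\,z(x_B)\,\hat f(x_B)\bigg\{\sum_i M^B_{ii}\frac{S_i-Z_i'\theta}{\hat f(X_i)}-\frac1{2\alpha}\sum_{i\ne j}M^B_{ij}\frac{I_iI_j}{\hat f(X_i)\hat f(X_j)}\bigg\}.
\end{equation}
This function is affine, $\Psi(\theta)=\Psi(0)-\Gamma\theta$. The estimator $\hat\theta$ is the projection of $\Gamma^{-1}\Psi(0)$ onto the ball of radius $2L$, and it is zero if $\Gamma$ is singular. Its computation requires only local quantile regressions and linear algebra.

\section{Conclusion}\label{sec:concl}

A regression for the ES needs some control of the conditional quantile, but less than was previously assumed. With no control, the ES can only be located within an interval whose upper end is the ES envelope. With $s$ derivatives and a $\beta$-H\"older density, root-$n$ estimation is possible exactly when $s\ge d/(2+2\beta)$, and inference above this threshold is asymptotically as precise as with the oracle response.

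Some questions remain. Below the threshold, our bounds agree in the exponent but not in subpolynomial factors. The lower bound for the second term of $r$ uses a covariate density that vanishes on part of the cube. For uniform covariates we establish the threshold, but not the exponent below it. We have not treated $\beta>1$, densities $f_0$ that are rougher than in ($\mathcal A$-4), or adaptation to $s$. The finite-sample behavior of the estimator also remains to be studied.

\appendix

\section{Proofs}\label{app:proofs}

Positive constants $c,C$ depend only on $\alpha,s,\beta,d,L$ and the bounds on $w$, and in the lower bounds also on $\nu$. The sample size is large enough throughout.

\subsection{Inference without Smoothness}

Each $g_\varphi$ is continuous and nonincreasing. With $C_\alpha=\max\{1,\alpha/(1-\alpha)\}$, we have $|g_\varphi|\le C_\alpha$ and $\|g_\varphi-g_{\tilde\varphi}\|_\infty\le C_\alpha\|\varphi-\tilde\varphi\|_\infty$. The set $\Phi$ has a countable subset $\Phi_0$ that is dense in the supremum norm. Consequently,
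\begin{equation}\label{eq:iff}
e\le\EE_\alpha(F)\quad\Longleftrightarrow\quad\int g_\varphi(y-e)\,dF(y)\le0\ \text{ for all }\varphi\in\Phi,
\end{equation}
and it suffices to check $\varphi\in\Phi_0$. The inequality on the right extends to every concave nondecreasing $\varphi:[0,\infty)\to[0,1]$. Indeed, $\varphi_k(a)=\min\{\varphi(a),ka\}$ lies in $\Phi$, and $g_{\varphi_k}\to g_\varphi$ pointwise and boundedly.

\begin{proof}[Proof of Theorem~\ref{thm:env}]
(i) By Lemma~\ref{lem:mix}(b), for almost every $x$ there is a mixing measure that represents $F(\cdot|x)$ by laws on $\mathcal Y$ with ES equal to $e(x)$. The set of pairs of $x$ and such a mixing measure is Borel. The Jankov--von Neumann theorem (Kechris, 1995, Theorem 18.1) gives a selection, which is Borel after modification on a null set. Writing the selected kernel as the image of a uniform variable, we obtain laws $G_{x,u}$, jointly measurable in $(x,u)$, with
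\[
\ES_\alpha(G_{x,u})=e(x),\qquad \int_0^1G_{x,u}\,du=F(\cdot|x)\quad\text{for almost every }x.
\]
Partition $[0,1]^d$ into cubes $A$ of side $1/N$ and draw independent uniform variables $U_A$. Let $P_U$ have the same covariate distribution as $P$, and conditional law $G_{x,U_A}$ for $x\in A$. Every $P_U$ satisfies $\mathcal H_e$.

If $X_1,\dots,X_n$ fall into distinct cubes, the conditional law of the responses under $\E_UP_U^{\otimes n}$ is the same as under $P^{\otimes n}$. The two laws thus differ in total variation by at most $n^2\max_A\PP(X\in A)$, which tends to zero as $N\to\infty$. A test of size $\gamma$ rejects with probability at most $\gamma$ under the mixture, and hence under $P^{\otimes n}$.

(ii) Enumerate as $T_1,T_2,\dots$ the functions
\[
\one_A(x)\,g_\varphi(y-e(x))\qquad\text{and}\qquad\one_A(x)\big(S(y,t)-e(x)\big),
\]
where $A$ is a dyadic cube, $\varphi\in\Phi_0$, and $t$ runs through a countable dense subset of $\mathcal Y$. They have a common bound $C_T$. Under $\mathcal H_e$ their means are nonpositive, by Lemma~\ref{lem:mix}(a) and \eqref{eq:RU}. Reject if the sample mean of some $T_j$ exceeds $C_T\sqrt{2\log(2^j/\gamma)/n}$. By Hoeffding's inequality the size is at most $\gamma$.

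If \eqref{eq:blind} fails, then by \eqref{eq:iff} or \eqref{eq:RU} one of the countably many conditional means $\E[g_\varphi(Y-e(X))|X]$ and $\E[S(Y,t)-e(X)|X]$ is positive with positive probability. By martingale convergence, its integral over some dyadic cube is positive. So some $T_j$ has a positive mean, and the power tends to one.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:unif}]
Let $e=\alpha/(1+\alpha)$. For $u\in(0,1)$, the law with mass $e$ at $e-ue$ and mass $1-e$ at $e+u(1-e)$ has ES equal to $e$. Averaging over $u$ gives the uniform law, so $\EE_\alpha\ge e$ by Lemma~\ref{lem:mix}(a). For the converse, take $\varphi(a)=\min(a^\alpha,1)$. For $b\le1$ the supremum in \eqref{eq:g} is attained at $a=\alpha b$, so $g_\varphi(b)=-\alpha^{1+\alpha}b^\alpha$. For $t\in(0,1)$,
\[
\int_0^1g_\varphi(y-t)\,dy=\frac{t^{1+\alpha}-(\alpha(1-t))^{1+\alpha}}{1+\alpha},
\]
which is positive when $t>e$.
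\end{proof}

\subsection{Upper Bound and Asymptotic Normality}\label{app:upper}

We embed the data in an infinite sequence, so that the three Poisson samples are always defined and independent. Call a coarse cube \emph{populated} if $\PP(X\in K)\ge\tau|K|$. Let $\mathcal E$ be the event that the three sample sizes add up to at most $n$, that every kept cube is populated, and that every cube with $\PP(X\in K)\ge4\tau|K|$ is kept. Chebyshev's inequality and Poisson tail bounds give
\[
\PP(\mathcal E^c)\le n/n_0^2+H^{-d}e^{-c/\eps^2}\le2n/n_0^2.
\]
In the analysis we restrict the sum \eqref{eq:psi} to populated cubes, which changes nothing on $\mathcal E$. Put
\[
T=n\eta^d,\qquad b_n=\eta^{s_1}h^s,\qquad T'=\sum_B\PP(n_B>0).
\]

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We first bound $\Gamma$ from below. Let $\mathcal B$ be the set of fine cubes with $\PP(X\in B)\ge|B|/4$ that lie in a coarse cube with $\PP(X\in K)\ge|K|/4$. On $\mathcal E$, all of them enter \eqref{eq:psi}. Their union has probability at least $1/2$, and thus volume at least $1/(2L)$. Lemma~\ref{lem:poly}, applied to affine functions, shows that the smallest eigenvalue of $\sum_{B\in\mathcal B}|B|z(x_B)z(x_B)'$ is at least $c$.

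By Lemma~\ref{lem:con}, the matrix $\sum_{B\in\mathcal B}\one\{n_B>0\}z(x_B)z(x_B)'$ then has a mean with smallest eigenvalue at least $cT$. Its entries have variance at most $CT$. The total number of usable cubes has mean and variance at most $CT$. A usable cube has $M^B_{ii}\ge0$ and trace one, and $\|Z_i-z(x_B)\|\le Ch$. By Chebyshev's inequality, outside an event of probability $C/T$ the event $\mathcal E$ holds and
\[
u'\Gamma u\ge(c-Ch)T\|u\|^2\qquad\text{for all }u.
\]

Projection onto the ball does not increase the distance to $\theta_0$, and $\|\hat\theta-\theta_0\|\le3L$ always. Since $T'\le CT$, Lemma~\ref{lem:dec} gives
\[
\E\|\hat\theta-\theta_0\|^2\le CT^{-2}\E\|\Psi(\theta_0)\|^2+C/T\le C\big(T^{-1}+b_n^4+\eps^{2(2+\beta)}\big).
\]
If $s\ge d/4$, then $\eta=1$ and $T^{-1}+b_n^4\le C/n$. If $s<d/4$, then $T^{-1/2}\asymp b_n^2\asymp n^{-2(s+s_1)/(d+4s_1)}$. For $s>1$, this exponent is the third term of $r$. For $s\le1$, it equals $4s/(d+4s)$, which is at least $3s/(2s+d)\ge r$.
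\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
All cubes are populated, and on $\mathcal E$ all are kept. We may therefore sum over all cubes in \eqref{eq:psi}. We have $T=n$ and $T'\le h^{-d}=o(n)$. The condition $s>d/(2+2\beta)$ implies $\eps^{2+\beta}=o(n^{-1/2})$. It also implies $s>d/4$, so $b_n^2=o(n^{-1/2})$. In the notation of Lemma~\ref{lem:dec}, it follows that $\Psi_2+\Psi_3=o_P(\sqrt n)$. The remaining term is
\[
\Psi_1=\sum_ia_i\big(S_i-\E[S_i|\mathcal G]\big),\qquad a_i=w_Bz(x_B)M^B_{ii}\frac{\hat f(x_B)}{\hat f(X_i)}\quad(X_i\in B).
\]
The $a_i$ are bounded, and $\sum_i(1-M^B_{ii})\le Dh^{-d}=o(n)$. By Lemma~\ref{lem:first}, $\sup_x\E(\hat f(x)-f_0(x))^2\to0$. The function $f_0$ is uniformly continuous, and the step function with values $w_B$ converges to $w$ in $L^2$. Since $S$ is Lipschitz in its second argument, we obtain
\begin{equation}\label{eq:L2}
\E\sum_i\|a_i-w(X_i)Z_i\|^2=o(n),\qquad\E\sum_i\big(S_i-S(Y_i,q(X_i))\big)^2\le Cn\eps^2.
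\end{equation}
Given $\mathcal G$, the difference between $\Psi_1$ and $\sum_iw(X_i)Z_i(S(Y_i,q(X_i))-Z_i'\theta_0)$ is a sum of independent centered terms. By \eqref{eq:L2} and ($\mathcal A$-1), its variance is $o(n)$. The main sample omits $o_P(n)$ observations, so extending the last sum to all $n$ observations costs $o_P(\sqrt n)$.

Moreover, \eqref{eq:L2} gives $\Gamma/n=n^{-1}\sum_ia_iZ_i'\to\Lambda$ in probability, and $\Lambda$ is positive definite. The projection is inactive with probability tending to one. The expansion follows, and with it the normal limit. Consistency of the two averages follows from \eqref{eq:L2}, the consistency of $\hat\theta$ and the law of large numbers.
\end{proof}

\subsection{Lower Bounds}

We use one family of densities throughout. Let $c_0=\min(\alpha,1-\alpha)/4$. Fix a smooth, compactly supported density $f_*$ that equals $c_0$ on $[-3,3]$ and has $\alpha$-quantile zero. Let $e_*$ be its ES. Fix smooth functions $K_1,K_2$ supported in $(-3,3)$ such that
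\[
K_1=1\text{ on }[-1,1],\quad K_2=0\text{ on }[-1,\infty),\quad\int_{-\infty}^0K_1=0,\quad\int_{-\infty}^0K_2=-1.
\]
Their derivatives $k_1,k_2$ vanish on $[-1,1]$. Let $q,v$ be small numbers. Let $\psi$ be a smooth function supported in $(-1,1)$ with $\psi'(q)=0$ and $|\psi''|\le c_0/2$. Then
\begin{equation}\label{eq:fam}
f_{q,v,\psi}=f_*-\psi''-c_0q\,k_1+v\,k_2
\end{equation}
is a density that is at least $c_0/2$ on $[-3,3]$. On $[-1,1]$, its distribution function is $F(y)=\alpha+c_0(y-q)-\psi'(y)$, so its $\alpha$-quantile is $q$. From $\ES_\alpha=q-\alpha^{-1}\int_{-\infty}^qF$, we get
\begin{equation}\label{eq:ESfam}
\ES_\alpha(f_{q,v,\psi})=e_*+\frac1\alpha\Big(v+\frac{c_0q^2}2+\psi(q)\Big).
\end{equation}
In all models below the conditional ES is constant in $x$. We use Le Cam's bound: if two priors give it values that differ by $R$, and the two mixtures of the sample law are at total variation distance at most $1/2$, then the minimax risk is at least $cR$.

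The third term of $r$ rests on the following result, which is used nowhere else.

\begin{proposition}[Aronow and Lopatto, 2026, Corollary 1.2 and its proof]\label{prop:AL}
Let $s>1$ and $d>4s$. There is $A<\infty$ with the following property. Consider the laws of $(X,W)$ for which $1/2\le p\le2$, $|W|\le A$, the function $m(x)=\E[W|X=x]$ lies in $C^s(1)$, and $\Var(W|X)=V$ is constant. For every $\nu>0$ and large $n$, the minimax root mean squared error for $V$ is at least $c_\nu n^{-2(s+1)/(d+4)-\nu}$.
\end{proposition}

Their corollary is stated for responses with bounded fourth moments. The priors in its proof have responses supported on three points (see their Section 1.2), which gives the version above.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\textit{Step 1: The parametric rate.} Take $p\equiv1$, $q=0$, $\psi=0$ and $v\in\{0,cn^{-1/2}\}$. The chi-square divergence per observation is at most $Cc^2/n$. By \eqref{eq:ESfam}, this proves (i).

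\textit{Step 2: Two priors for the quantile.} Fix $\nu\in(0,s/d)$ and an integer $J>4/\nu$. In this proof, let $h\asymp n^{-(1+\nu)/(2s+d)}$ with $1/h$ an integer, and let $a=c_2h^s$. Then $nh^d\to\infty$ and $nh^da^2\asymp n^{-\nu}$. Let $\mathsf b$ be the tensor-product cardinal B-spline of coordinatewise degree $\lceil s\rceil+1$, and put
\[
q_t(x)=a\sum_jt_j\,\mathsf b(x/h-j),\qquad t_j\in[0,1].
\]
The sum runs over the $O(h^{-d})$ indices $j\in\mathbb Z^d$ whose splines do not vanish on $[0,1]^d$. For small $c_2$, every $q_t$ lies in $C^s(1)$.

Let $\xi$ be binomial with parameters $J$ and $1/2$. Let $\mu_0$ and $\mu_1$ be the laws of $\xi/J$ given that $\xi$ is even and odd, respectively. They have disjoint supports and the same moments of order less than $J$. Under prior $i\in\{0,1\}$, the $t_j$ are independent with law $\mu_i$.

Let $A_i(x)$ be the finite set of values of $q_t(x)$ under prior $i$. For $0<\omega\le a$, define the collision set
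\[
\mathcal C=\{x:\ \operatorname{dist}(A_0(x),A_1(x))\le\omega\}.
\]
Let $t$ and $\tilde t$ come from different priors. On each grid cell, $(q_t-q_{\tilde t})/a$ is, in rescaled coordinates, one of finitely many polynomials that do not depend on $n$. None of them is zero, because all differences $t_j-\tilde t_j$ are nonzero and the B-splines that are active on a cell are linearly independent there. By Lemma~\ref{lem:poly}, there is $\kappa>0$ with
\begin{equation}\label{eq:coll}
|\mathcal C|\le C(\omega/a)^\kappa.
\end{equation}

\textit{Step 3: Two sets of regression models.} For $x\notin\mathcal C$, convolve the indicator of the $\omega/2$-neighborhood of $A_1(x)$ with a smooth probability kernel scaled to $[-\omega/4,\omega/4]$. The result $\chi_x$ equals one within distance $\omega/4$ of $A_1(x)$ and zero within distance $\omega/4$ of $A_0(x)$. It satisfies $|\chi_x''|\le C\omega^{-2}$ with an absolute constant. Put $R=c_3\omega^{2+\beta}$ with $c_3$ small, and let $\psi_x=R\chi_x$ for $x\notin\mathcal C$ and $\psi_x=0$ for $x\in\mathcal C$.

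Fix a covariate density $p\le2$. Under prior $i$, let $Y$ given $X=x$ have the density \eqref{eq:fam} with
\[
q=q_t(x),\qquad\psi=\psi_x,\qquad v=-c_0q_t(x)^2/2+iR\,\one_{\mathcal C}(x).
\]
By \eqref{eq:ESfam}, the conditional ES equals $e_*+iR/\alpha$ for every $x$. The function $\psi_x''$ vanishes within distance $\omega/4$ of $q_t(x)$ and is bounded by $Cc_3\omega^\beta$. Hence $f_0\equiv c_0$, and ($\mathcal A$-4) holds. All of these laws lie in $\mathcal P$ once $L\ge L_0(\alpha,s,d)$.

\textit{Step 4: The two mixtures are close.} First omit the term $iR\one_{\mathcal C}$. The law of the data given $t$ is then the same under both priors. We change the law of the coordinates $t_j$ from $\mu_0$ to $\mu_1$ one at a time. Fix $j$ and all other coordinates. The likelihood ratio of one observation for $t_j=u$ against $t_j=0$ is
\[
1+ug_1+u^2g_2,\qquad|g_1|\le Ca,\quad|g_2|\le Ca^2.
\]
Under the law with $t_j=0$, the functions $g_1,g_2$ have mean zero and vanish outside a set of probability $Ch^d$.

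Let $\rho=(nh^da^2)^{-1/2}\asymp n^{\nu/2}$, so that $a\rho\le1$. The likelihood ratio $\mathcal L(u)$ of the whole sample is a polynomial in $u$. For complex $u$ with $|u|=\rho$,
\[
\E|\mathcal L(u)|^2=\big(1+\E|ug_1+u^2g_2|^2\big)^n\le\exp(Cnh^da^2\rho^2)\le C.
\]
By Cauchy's formula, the coefficient of $u^k$ has $L^2$-norm at most $C\rho^{-k}$. The terms with $k<J$ have the same integral under $\mu_0$ and $\mu_1$. One change thus moves the mixture by at most $C\rho^{-J}$ in total variation, and all changes together by at most $Cn\rho^{-J}\to0$.

Now restore the term $R\one_{\mathcal C}$ under prior $1$. For every $t$, the squared Hellinger distance that it causes in one observation is at most $CR^2\PP(X\in\mathcal C)$. The two mixtures are therefore at total variation distance at most
\begin{equation}\label{eq:TV}
o(1)+C\big(nR^2\PP(X\in\mathcal C)\big)^{1/2}.
\end{equation}

\textit{Step 5: The second term of $r$.} Let $\omega$ be a small fixed multiple of $a$, so that $|\mathcal C|\le1/2$ by \eqref{eq:coll}. Let $p$ be uniform on the complement of $\mathcal C$. Then \eqref{eq:TV} tends to zero, and
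\[
R_n(\mathcal P)\ge cR\asymp n^{-(1+\nu)(2+\beta)s/(2s+d)}.
\]
Here $\nu$ is arbitrarily small.

\textit{Step 6: Uniform covariates.} If $s<d/(2+2\beta)$, we can choose $\nu$ so small that $a^{2+\beta}\ge n^{-1/2+\zeta_0}$ for some $\zeta_0>0$. Take $p\equiv1$ and $\omega^{2+\beta}=n^{-1/2+\zeta}$ with $0<\zeta<\zeta_0$. By \eqref{eq:coll},
\[
nR^2|\mathcal C|\le Cn^{2\zeta-\kappa(\zeta_0-\zeta)/(2+\beta)}.
\]
This tends to zero for small $\zeta$, which proves (iii).

\textit{Step 7: The third term of $r$.} By \eqref{eq:third}, we may assume that $s>2$ and $d>4s$. Let $(X,W)$ be as in Proposition~\ref{prop:AL}, and fix a small $\lambda>0$. Given $(X,W)$, draw $Y$ from \eqref{eq:fam} with $q=\lambda W$, $v=-c_0\lambda^2W^2/2$ and $\psi=0$. As \eqref{eq:fam} is affine in $(q,v)$, the law of $Y$ given $X$ alone is \eqref{eq:fam} with
\[
q=\lambda m(X),\qquad v=-c_0\lambda^2\big(m(X)^2+V\big)/2,\qquad\psi=0.
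\]
By \eqref{eq:ESfam}, its ES is $e_*-c_0\lambda^2V/(2\alpha)$, and the law of $(X,Y)$ lies in $\mathcal P$. Any estimator of $\theta_0$ thus yields an estimator of $V$ with the same risk up to a constant. Proposition~\ref{prop:AL} and Steps 1 and 5 together prove (ii).
\end{proof}

\section{Technical Results}\label{app:tech}

\begin{lemma}\label{lem:mix}
Let $F$ be a law on $\mathcal Y$ and $e\in\mathcal Y$.
\begin{enumerate}
\item[(a)] If $\ES_\alpha(F)\ge e$, then $\int g_\varphi(y-e)\,dF(y)\le0$ for all $\varphi\in\Phi$.
\item[(b)] If $\ES_\alpha(F)\le e\le\EE_\alpha(F)$, then $F$ is a mixture of laws on $\mathcal Y$ whose ES equals $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
By translation, we may take $e=0$.

(a) The $\alpha$-quantile $b$ of $F$ is nonnegative, and $\int(b-y)_+\,dF\le\alpha b$ by \eqref{eq:RU}. If $b=0$, then $F$ is carried by $[0,\infty)$, where $g_\varphi\le0$. Let $b>0$, and let $u(b)$ denote the supremum in \eqref{eq:g}. It suffices to show that
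\[
g_\varphi(y)\le u(b)\big((b-y)_+-\alpha b\big)\qquad\text{for all }y.
\]
For $y<0$, this is the definition of $u(b)$. For $y\ge b$, it holds because $g_\varphi$ is nonincreasing. For $0\le y<b$, the function $u$ is nonincreasing, so $g_\varphi(y)\le-\alpha y\,u(b)$. Finally, $-\alpha y\le b-y-\alpha b$.

(b) The ES is weakly continuous on the laws on $\mathcal Y$. The set $\mathcal Z$ of laws with ES zero is therefore compact, and its mixtures form a compact convex set. Suppose that $F$ lies outside this set, so that in particular $\ES_\alpha(F)<0$. By the separation theorem, there is a continuous $g$ with $|g|\le1$ and
\[
\int g\,dG\le0<\int g\,dF\qquad\text{for all }G\in\mathcal Z.
\]
If $\ES_\alpha(G)\ge0$, then $(1-\lambda)F+\lambda G\in\mathcal Z$ for some $\lambda\in(0,1]$, so again $\int g\,dG\le0$. Point masses show that $g(y)\le0$ for $y\ge0$. For $a,b>0$ with $-a,b\in\mathcal Y$, the law with mass $\alpha b/(a+b)$ at $-a$ and the rest at $b$ lies in $\mathcal Z$. Hence
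\[
\alpha b\,g(-a)\le\big(a+(1-\alpha)b\big)|g(b)|.
\]
Define
\[
\varphi(a)=\min\Big\{1,\ \inf_{b\in\mathcal Y,\,b>0}\frac{(a+(1-\alpha)b)|g(b)|}{\alpha b}\Big\}.
\]
This function is concave and nondecreasing with values in $[0,1]$, and $g(-a)\le\varphi(a)$. Its definition also gives $g_\varphi(b)\ge-|g(b)|=g(b)$. Thus $g\le g_\varphi$ on $\mathcal Y$. By \eqref{eq:iff} and the extension stated after it, $\int g\,dF\le\int g_\varphi\,dF\le0$, which is a contradiction.
\end{proof}

\begin{lemma}[Brudnyi and Ganzburg, 1973]\label{lem:poly}
For every degree and dimension there are $C,\kappa>0$ such that every nonzero polynomial $\pi$ of at most that degree on the unit cube satisfies $|\{|\pi|\le t\|\pi\|_\infty\}|\le Ct^\kappa$ for all $t>0$. Consequently, $\int\pi^2\,d\mu\ge c\|\pi\|_\infty^2$ for every measure $\mu$ with density at most $C'$ and mass at least $c'$, where $c$ depends on $C'$ and $c'$.
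\end{lemma}

The remaining lemmas use the conventions of Appendix~\ref{app:upper}. Let $\Delta_K=\sup_K|\hat q-q|$, which is at most $4L$.

\begin{lemma}\label{lem:first}
Let $K$ be populated. Then $\E\Delta_K^4\le C\eps^4$. For $x\in K$, let $\xi$ be either $\hat f(x)/f_0(x)-1$ or $f_0(x)/\hat f(x)-1$. Conditionally on the first auxiliary sample,
\[
|\E\xi|+\E\xi^2\le C(\Delta_K+\eps)^\beta.
\]
\end{lemma}

\begin{proof}
The number of points of an auxiliary sample in $K$ is Poisson with mean $m_K\asymp\eps^{-2}$. After rescaling, the law of $X$ given $X\in K$ has density at most $L/\tau$. Norms are supremum norms on $K$.

\textit{The quantile.} For polynomials $\pi,u$ with $\|u\|\le1$, the functions $u(x)(\one\{y\le\pi(x)\}-\alpha)$ form a bounded class of VC type. Define
\[
U=\sup_{\pi,u}\Big|\frac1{m_K}\sum_{X_i\in K}u(X_i)\big(\one\{Y_i\le\pi(X_i)\}-\alpha\big)-\E\big[u(X)(F(\pi(X)|X)-\alpha)\,\big|\,X\in K\big]\Big|.
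\]
For $N$ independent points, the supremum of the centered sum over such a class has fourth moment at most $CN^2$ (van der Vaart and Wellner, 1996, Theorem 2.14.1). The fourth central moment of the Poisson count is at most $Cm_K^2$. Hence $\E U^4\le C\eps^4$.

Let $\hat\pi$ be the quantile regression fit. Almost surely no polynomial interpolates more than $D$ observations. By the subgradient condition, the sum in $U$ is therefore at most $D$ in absolute value at $\pi=\hat\pi$. Let $\pi_*$ be a Taylor polynomial of $q$, so that $\|q-\pi_*\|\le C\eps$. Write $\hat\pi=\pi_*+tu$ with $\|u\|=1$ and $t\ge0$. By ($\mathcal A$-3), for $x\in K$,
\[
u(x)\big(F(\hat\pi(x)|x)-\alpha\big)\ge c\,u(x)^2\min(t,1)-C\eps.
\]
Integrating and applying Lemma~\ref{lem:poly} gives $\min(t,1)\le C(U+\eps)$. If $t<1$, then $\|\hat\pi\|\le3L$ and $\Delta_K\le t+C\eps$. Otherwise we use $\Delta_K\le4L$. In both cases $\Delta_K\le C(U+\eps)$.

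\textit{The density.} Condition on the first auxiliary sample. By Lemma~\ref{lem:poly} and Chebyshev's inequality, the following holds with probability at least $1-C\eps^2$. The second auxiliary sample has at most $2m_K$ points in $K$, and $\sum_i\mathbf m(X_i)\mathbf m(X_i)'$ has smallest eigenvalue at least $cm_K$. On this event, the untruncated fit $\tilde f(x)$ is a linear combination of the responses that reproduces polynomials and has weights bounded by $C/m_K$.

Given $X_i$, a response has mean $f_0(X_i)+O((\Delta_K+\eps)^\beta)$ and variance at most $C/\eps$. On $K$, the function $f_0$ is within $CH^{s\beta}\le C\eps^\beta$ of a polynomial. Given such a design, $\tilde f(x)$ thus has bias $O((\Delta_K+\eps)^\beta)$ and variance at most $C/(m_K\eps)\le C\eps$.

Since $f_0(x)\in[1/L,L]$, the truncation is inactive in a fixed neighborhood of $f_0(x)$. Hence $|\xi|\le C|\tilde f(x)-f_0(x)|$ and
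\[
\xi=\pm\frac{\tilde f(x)-f_0(x)}{f_0(x)}+O\big((\tilde f(x)-f_0(x))^2\big).
\]
The claim follows because $\xi$ is bounded and $\eps\le\eps^\beta$.
\end{proof}

\begin{lemma}\label{lem:con}
In both versions, $M^B$ is an orthogonal projection that annihilates polynomials. Writing $q$ also for the vector $(q(X_i))_{X_i\in B}$, we have
\[
\sum_{i,j}|M^B_{ij}|\le Cn_B,\qquad\sum_{i\ne j}(M^B_{ij})^2\le C\one\{n_B>0\},\qquad\|M^Bq\|^2\le Cn_Bb_n^2.
\]
Moreover, $\E n_B\le CT|B|$ and $\Var n_B\le CT|B|$. In version (R), $\PP(n_B>0)\ge cT|B|$ whenever $\PP(X\in B)\ge|B|/4$.
\end{lemma}

\begin{proof}
Let $\varrho$ be the Taylor remainder of $q$ on $B$, so that $|\varrho|\le Ch^s$.

In version (I), $M^B$ is the identity minus a projection of rank at most $D$. The latter has Frobenius norm at most $\sqrt D$, which gives the first two bounds. The third follows from $\|M^Bq\|=\|M^B\varrho\|\le\|\varrho\|$. The count $n_B$ is Poisson with mean at most $Ln|B|$.

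In version (R), $v$ annihilates polynomials by Lagrange's formula, and the first two bounds are immediate. The determinant condition bounds the rescaled coefficients of the $l_j$, so $|v_j|\le C\eta$ for $j\le D$. We also have
\[
|\varrho(x_{D+1})-\varrho(x_{D+2})|\le C\eta^{s_1}h^s.
\]
For $s\le1$ this is the H\"older condition, and for $s>1$ it follows from $\|\nabla\varrho\|\le Ch^{s-1}$. Since $\|v\|\ge1$, we get $\|M^Bq\|\le|v'\varrho|\le Cb_n$.

Next, $T|B|\asymp\eta^d$. From $p\le L$,
\[
\PP(n_B>0)\le n_1^{D+2}(L|B|)^{D+1}L(2\eta h)^d\le C\eta^d.
\]
Now let $\PP(X\in B)\ge|B|/4$. The cube contains exactly $D+2$ points with probability at least $c$. Given this, the points are independent with rescaled density at most $4L$, so the determinant condition holds with probability at least $1/2$. Split $B$ into $\lceil1/\eta\rceil^d$ congruent cubes. By the Cauchy--Schwarz inequality, the last two points share one of them with probability at least $\lceil1/\eta\rceil^{-d}\ge c\eta^d$, independently of the first $D$ points.
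\end{proof}

\begin{lemma}\label{lem:dec}
Let $\mathcal G$ be generated by both auxiliary samples and the covariates of the main sample. Write $\Psi(\theta_0)=\Psi_1+\Psi_2+\Psi_3$, where $\Psi_3=\E[\Psi(\theta_0)|\mathcal G]$, and where $\Psi_1$ and $\Psi_2$ are the diagonal and off-diagonal parts of \eqref{eq:psi}, centered given $\mathcal G$. In both versions,
\[
\E\|\Psi_1\|^2\le CT,\qquad\E\|\Psi_2\|^2\le C(T'+\eps^2T),\qquad
\E\|\Psi_3\|^2\le CT^2(b_n^2+\eps^{2+\beta})^2+C\eps^2T\frac n{n_0}.
\]
\end{lemma}

\begin{proof}
Given $\mathcal G$, the responses are independent. The first bound follows from $\Var(S_i|\mathcal G)\le C$ and $\sum_B\E n_B\le CT$.

For the second bound, fix $B\subset K$ and write $M=M^B$. The variables $I_i/\hat f(X_i)$ are bounded, and their conditional means $\mu_i$ satisfy $|\mu_i|\le C\Delta_K$. The off-diagonal sum therefore has conditional variance at most
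\[
C\sum_{i\ne j}M_{ij}^2+C\sum_i\Big(\sum_{j\ne i}M_{ij}\mu_j\Big)^2\le C\one\{n_B>0\}+Cn_B\Delta_K^2,
\]
because $M$ minus its diagonal has operator norm at most one. Since $n_B$ and $\Delta_K$ are independent, summation and Lemma~\ref{lem:first} give the claim.

For the third bound, write $\Psi_3=\sum_KV_K$, where $V_K$ collects the fine cubes in $K$, and let $n_K=\sum_{B\subset K}n_B$. Put $\rho_i=f_0(X_i)/\hat f(X_i)$ and $\rho_B=f_0(x_B)/\hat f(x_B)$. By \eqref{eq:exp} and Lemma~\ref{lem:con}, a fine cube in a kept $K$ contributes
\begin{equation}\label{eq:cube}
-\frac{w_Bz(x_B)f_0(x_B)}{2\alpha}\Big\{\sum_iM_{ii}\frac{\rho_i}{\rho_B}\delta_i^2+\sum_{i\ne j}M_{ij}\frac{\rho_i\rho_j}{\rho_B}\delta_i\delta_j\Big\}+O(n_B\Delta_K^{2+\beta}).
\end{equation}
In particular, $\|V_K\|\le Cn_K\Delta_K^2$.

We now average \eqref{eq:cube} over the second auxiliary sample. Each ratio is a product of at most three bounded factors $1+\xi$ of the kind treated in Lemma~\ref{lem:first}. Its mean is therefore $1+O((\Delta_K+\eps)^\beta)$. The braces thus have mean
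\[
\delta'M\delta+O\big(n_B\Delta_K^2(\Delta_K+\eps)^\beta\big).
\]
Since $\hat q$ is a polynomial on $B$, we have $\delta'M\delta=\|Mq\|^2\le Cn_Bb_n^2$. Taking the remaining expectations gives
\[
\|\E\Psi_3\|\le CT(b_n^2+\eps^{2+\beta}).
\]

Each $V_K$ depends only on the three Poisson samples inside $K$, so the $V_K$ are independent. The $n_B$ are also independent, and Lemma~\ref{lem:con} yields
\[
\E n_K^2\le C(T|K|+T^2|K|^2)\le CTn|K|^2.
\]
Using $n_0H^d\asymp\eps^{-2}$, we conclude that
\[
\E\|\Psi_3-\E\Psi_3\|^2\le C\sum_K\E n_K^2\,\E\Delta_K^4\le CTnH^d\eps^4\le C\eps^2T\frac n{n_0}.\qedhere
\]
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aronow, P.~M. and Lopatto, P. (2026). Nearly-minimax variance estimation under rough random design. arXiv:2607.13170, version of 7 September 2026.

Barber, R.~F. (2020). Is distribution-free inference possible for binary regression? \emph{Electronic Journal of Statistics}, 14:3487--3524.

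Barendse, S. (2020). Efficiently weighted estimation of tail and interquantile expectations. SSRN 2937665.

Bayer, S. and Dimitriadis, T. (2022). Regression-based expected shortfall backtesting. \emph{Journal of Financial Econometrics}, 20:437--471.

Brudnyi, Yu.~A. and Ganzburg, M.~I. (1973). On an extremal problem for polynomials in $n$ variables. \emph{Mathematics of the USSR-Izvestiya}, 7:345--356.

Chaudhuri, P. (1991). Nonparametric estimates of regression quantiles and their local Bahadur representation. \emph{Annals of Statistics}, 19:760--777.

Chetverikov, D., Liu, Y., and Tsyvinski, A. (2022). Weighted-average quantile regression. arXiv:2203.03032.

Dimitriadis, T. and Bayer, S. (2019). A joint quantile and expected shortfall regression framework. \emph{Electronic Journal of Statistics}, 13:1823--1871. arXiv:1704.02213.

Dobriban, E., Mukherjee, R., Robins, J.~M., and Wang, Z. (2026). Improved variance estimation in homoskedastic nonparametric random-design regression via a two-scale approach. arXiv:2609.08783.

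Fissler, T. and Ziegel, J.~F. (2016). Higher order elicitability and Osband's principle. \emph{Annals of Statistics}, 44:1680--1707.

Gneiting, T. (2011). Making and evaluating point forecasts. \emph{Journal of the American Statistical Association}, 106:746--762.

He, X., Tan, K.~M., and Zhou, W.-X. (2023). Robust estimation and inference for expected shortfall regression with many regressors. \emph{Journal of the Royal Statistical Society B}, 85:1223--1246.

Kechris, A.~S. (1995). \emph{Classical Descriptive Set Theory}. Springer.

Lepski, O., Nemirovski, A., and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. \emph{Probability Theory and Related Fields}, 113:221--253.

Li, Y., Zhang, S., and He, X. (2026). Expected shortfall regression via optimization. arXiv:2602.18865.

Liu, L., Mukherjee, R., Newey, W.~K., and Robins, J.~M. (2017). Semiparametric efficient empirical higher order influence function estimators. arXiv:1705.07577.

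Patton, A.~J., Ziegel, J.~F., and Chen, R. (2019). Dynamic semiparametric models for expected shortfall (and value-at-risk). \emph{Journal of Econometrics}, 211:388--413.

Robins, J., Li, L., Tchetgen, E., and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. arXiv:0805.3040.

Robins, J.~M. and Ritov, Y. (1997). Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. \emph{Statistics in Medicine}, 16:285--319.

Rockafellar, R.~T. and Uryasev, S. (2002). Conditional value-at-risk for general loss distributions. \emph{Journal of Banking and Finance}, 26:1443--1471.

Shen, Y., Gao, C., Witten, D., and Han, F. (2020). Optimal estimation of variance in nonparametric regression with random design. \emph{Annals of Statistics}, 48:3589--3618.

van der Vaart, A.~W. and Wellner, J.~A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

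Wang, Q., Wang, R., and Ziegel, J. (2022). E-backtesting. arXiv:2209.00991.

Wang, R. and Yu, J. (2026). E-backtesting expected shortfall without value-at-risk forecasts under time-series models. arXiv:2610.17681.

Weber, S. (2006). Distribution-invariant risk measures, information, and dynamic consistency. \emph{Mathematical Finance}, 16:419--441.

\endgroup
\end{document}
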